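\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fA}{{\mathfrak A}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\SA}{\mathcal{SA}}
\newcommand{\hpsi}{\widehat\psi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Av}{Av}

\begin{document}

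\title[Arbitrary test functions]{Test functions and transfer-function
realizations: the unrestricted operator-valued setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball and Guerra-Huam\'an characterized the Schur-Agler class of a collection of operator-valued test functions, assuming that these have finite-dimensional target and are uniformly strictly contractive at each point. We prove their realization and interpolation theorem for an arbitrary collection of contraction-valued functions. The underlying set then splits into parts, and the test functions must be normalized on each part. We also determine how large the kernels in the Pick condition have to be. If the smaller coefficient space of the data has dimension $N$, kernels of size $N$ suffice. No smaller size does in general, even for three nodes or for the bidisk. With $p$ nodes, kernels of size $k\le N$ lose at most a factor $\sqrt{\min\{N/k,p\}}$. This is sharp for $p>N^2$, and sharp up to an absolute constant for all $N$, $k$, $p$.
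\end{abstract}

\maketitle

\section{Introduction}

A function $s$ on the unit disk $\D$ is holomorphic and bounded by one exactly when the kernel $(1-s(z)\overline{s(w)})/(1-z\overline w)$ is positive, and exactly when $s(z)=D+zC(I-zA)^{-1}B$ with $\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ unitary. Imposed on a subset of $\D$, the same conditions solve the Nevanlinna-Pick problem. Agler \cite{Ag} found the analogue for the polydisk. Dritschel, Marcantognini and McCullough \cite{DMM,DM}, following another idea of Agler, replaced the coordinate functions by a collection $\Psi$ of scalar test functions on a set $\Omega$. The Schur-Agler class $\SA_\Psi$ consists of the functions that are contractive multipliers for every kernel for which all the test functions are.

Ball and Guerra-Huam\'an allowed operator-valued test functions. In the terminology recalled in Section \ref{S:prelim}, their main result is as follows.

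\begin{theorem}[{\cite[Theorem 3.1]{BGH}}]\label{T:BGH}
Let $\Psi$ be a collection of functions $\Omega\to\cL(\cU_T,\cY_T)$ with
\begin{equation}\label{strict}
\sup_{\psi\in\Psi}\|\psi(z)\|<1\quad\text{for each } z\in\Omega.
\end{equation}
For an $\cL(\cU,\cY)$-valued function $S_0$ on a subset of $\Omega$, consider the conditions:
\begin{enumerate}
\item $S_0$ extends to a member of $\SA_\Psi(\cU,\cY)$;
\item $S_0$ has an Agler decomposition;
\item $S_0$ is the transfer function of a $\Psi$-unitary colligation.
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)$. If $\dim\cY_T<\infty$, all three are equivalent.
\end{theorem}

The proof of $(2)\Rightarrow(1)$ in \cite{BGH} uses the representation theory of CCR algebras, and the case $\dim\cY_T=\infty$ is left undecided there; see \cite[Remark 3.9]{BGH}.

Our main result, Theorem \ref{T:main}, has neither hypothesis. It assumes only $\|\psi(z)\|\le1$. Under \eqref{strict} it says that the three conditions are equivalent in all dimensions. Without \eqref{strict} that literal statement is false (Example \ref{E:fail}). We show that $\Omega$ splits into parts which no admissible kernel connects, and that the equivalence holds on each part after an explicit linear-fractional change of the test functions. Proposition \ref{P:integral} extends the integral form of the Agler decomposition to infinite dimensions, under separability assumptions.

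We then make the interpolation criterion quantitative. Let $\|S_0\|_\Psi$ be the least Schur-Agler norm of an interpolant, and let $\|S_0\|_{\Psi,k}$ be the lower bound for it given by all admissible $k\times k$ kernels. If there are $p$ nodes and $k\le N=\min\{\dim\cU,\dim\cY\}$, then
\begin{equation}\label{intro-bound}
\|S_0\|_{\Psi,k}\le\|S_0\|_\Psi\le\sqrt{\min\{N/k,\,p\}}\;\|S_0\|_{\Psi,k}.
\end{equation}
Theorem \ref{T:size} shows that this constant is best possible for $p>N^2$, that it has the right order for all $N,k,p$, and that the best constant is $1$ only if $k=N$ or $p\le2$. We do not find the exact constant when $k<N$ and $3\le p\le N^2$. Theorem \ref{T:bidisk} shows that size $N$ is needed, and that the order $\sqrt{N/k}$ occurs, already in Agler's Pick theorem for the bidisk.

The closest later work is that of Ball, Marx and Vinnikov \cite{BMV}. They prove a realization theorem on noncommutative domains $\{\|Q\|<1\}$ with $Q$ operator valued, testing on matrices of all sizes. Removing the dimension hypothesis while keeping \eqref{strict} is the easy part of Theorem \ref{T:main}, and it is close to their result. Abstract Pick and factorization theorems, also with matrices of all sizes, are in \cite{JKM,MP,Pau}. Infinitely many coordinate functions are treated in \cite{DM,Kn,RS}. For the constrained Hardy algebra, a natural family of scalar kernels fails for matrix data \cite{DPRS}, while a family of matrix kernels works \cite{BBtH}. Our lower bounds concern all admissible kernels of a given size.

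Section \ref{S:prelim} sets up kernels, parts and colligations. Section \ref{S:main} proves the realization theorem, and Section \ref{S:size} treats the size of the kernels.

\section{Preliminaries}\label{S:prelim}

The coefficient spaces $\cU,\cY,\cU_T,\cY_T$ are nonzero Hilbert spaces of any dimension. We write $\succeq0$ for positivity of a kernel, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert-Schmidt norms.

\subsection{Test functions and admissible kernels}

In this paper a \emph{collection of test functions} is any nonempty family $\Psi$ of functions $\psi\colon\Omega\to\cL(\cU_T,\cY_T)$ with $\|\psi(z)\|\le1$. A positive $\cL(\cE)$-valued kernel $G$ on a subset of $\Omega$ has \emph{size} $\dim\cE$. It is \emph{admissible} if
\begin{equation}\label{adm}
(I-\psi(z)^*\psi(w))\otimes G(z,w)\succeq0\quad\text{for all }\psi\in\Psi.
\end{equation}
With $G(z,w)=K(w,z)^{T}$, this is the condition imposed on $K$ in \cite{BGH}. Extension by zero preserves admissibility.

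Let $S\colon\Omega_0\to\cL(\cU,\cY)$, where $\Omega_0\subset\Omega$. For a cardinal $k\ge1$, let $\|S\|_{\Psi,k}$ be the least $c\ge0$ such that
\[
(c^2I-S(z)^*S(w))\otimes G(z,w)\succeq0
\]
for every admissible $G$ of size $k$ on $\Omega_0$, and $\infty$ if there is no such $c$. As in \cite{BGH}, $\SA_\Psi(\cU,\cY)$ is the set of functions $S$ on $\Omega$ with $\|S\|_{\Psi,\dim\cY}\le1$.

By a \emph{representation} $\pi$ we mean bounded idempotents $\pi_z$ on a Hilbert space $\cH$, indexed by a finite set $F\subset\Omega_0$, with $\pi_z\pi_w=0$ for $z\ne w$ and $\sum\pi_z=I$. Its \emph{multiplicity} is the largest rank of the $\pi_z$. Put $\pi(S)=\sum S(z)\otimes\pi_z$. Call $\pi$ \emph{admissible} if $\|\pi(\psi)\|\le1$ for all $\psi$, and set
\[
\|S\|_\Psi=\sup\{\|\pi(S)\|\colon\pi\text{ admissible}\}.
\]

\begin{lemma}\label{L:rep}
Let $N=\min\{\dim\cU,\dim\cY\}$.
\begin{enumerate}
\item[(a)] $\|S\|_{\Psi,k}$ is the supremum of $\|\pi(S)\|$ over admissible $\pi$ of multiplicity at most $k$.
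\item[(b)] Let $\pi$ be admissible, and let $\xi\in\cU\otimes\cH$ and $\eta\in\cY\otimes\cH$ be sums of $k<\infty$ elementary tensors. Then $\|\pi(S)\xi\|\le\|S\|_{\Psi,k}\|\xi\|$ and $\|\pi(S)^*\eta\|\le\|S\|_{\Psi,k}\|\eta\|$.
\item[(c)] $\|S\|_\Psi=\sup\{\|S\|_{\Psi,k}\colon k\text{ finite},\ k\le N\}$. In particular, $\SA_\Psi(\cU,\cY)$ consists of the $S$ on $\Omega$ with $\|S\|_\Psi\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\dim\cE=k$. Given $\pi$, take operators $\gamma_z$ from $\cE$ onto $\Ran\pi_z$ and put $G(z,w)=\gamma_z^*\gamma_w$. Every $\xi\in\cU\otimes\cH$ has the form $\sum(I\otimes\gamma_w)u_w$, and
\[
c^2\|\xi\|^2-\|\pi(S)\xi\|^2=\sum_{z,w}\big\langle\big((c^2I-S(z)^*S(w))\otimes G(z,w)\big)u_w,u_z\big\rangle.
\]
The same identity holds for each $\psi$, so $G$ is admissible exactly when $\pi$ is. Conversely, let $G$ be admissible on a finite set $F$. The block matrix $G+\epsilon I$ is admissible and invertible. It arises as above from the coordinate idempotents on $\cE^F$, equipped with the inner product given by $G+\epsilon I$. Now let $\epsilon\to0$.

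(b) If $\xi=\sum_{j\le k}u_j\otimes h_j$, restrict $\pi$ to the span of the vectors $\pi_zh_j$. If $\eta=\sum_{j\le k}y_j\otimes h_j$, compress $\pi$ to the co-invariant span of the vectors $\pi_z^*h_j$. Both operations give admissible representations of multiplicity at most $k$, and (a) applies.

(c) If $N$ is finite, then in one of $\cU\otimes\cH$ and $\cY\otimes\cH$ every vector is a sum of $N$ elementary tensors. If $N$ is infinite, use the density of finite sums.
\end{proof}

For an invertible positive block matrix $L$ on a finite set we have
\begin{equation}\label{flip}
(I-S(z)S(w)^*)\otimes L(z,w)\succeq0\iff(I-S(z)^*S(w))\otimes L^{-1}(z,w)\succeq0.
\end{equation}
Indeed, both sides say that $(I\otimes L)^{-1/2}\operatorname{diag}(S(z)\otimes I)(I\otimes L)^{1/2}$ is a contraction.

\subsection{Parts and normalization}

For a contraction $T$, put $D_T=(I-T^*T)^{1/2}$ and $\cD_T=\overline{\Ran}\,D_T$. Write $z\sim w$ if there is an $M<\infty$ such that
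\begin{equation}\label{part}
|\langle(I-\psi(z)^*\psi(w))u,v\rangle|\le M\|D_{\psi(w)}u\|\,\|D_{\psi(z)}v\|
\end{equation}
for all $\psi\in\Psi$ and $u,v\in\cU_T$.

\begin{proposition}\label{P:parts}
The relation $\sim$ is an equivalence relation. Its classes, called \emph{parts}, have the following properties.
\begin{enumerate}
\item[(a)] If $G$ is admissible and $z,w$ lie in different parts, then $G(z,w)=0$.
\item[(b)] There is a family $\widehat\Psi=(\hpsi)_{\psi\in\Psi}$ of functions $\Omega\to\cL(\cU_T,\cY_T)$ which satisfies \eqref{strict} and has, on each part, the same admissible kernels as $\Psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
The relation is reflexive and symmetric. Fix $z_0$, let $z_0\sim z$ with constant $M_z\ge1$, fix $\psi$, and put $T=\psi(z_0)$. By \eqref{part} and the Riesz theorem there is an operator $R(z)\colon\cU_T\to\cD_T$ with
\[
I-T^*\psi(z)=D_TR(z),\qquad R(z)^*R(z)\le M_z^2D_{\psi(z)}^2.
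\]
Define $Q(z)$ by
\begin{equation}\label{julia}
\begin{bmatrix}T^*&D_T\\D_{T^*}&-T\end{bmatrix}\begin{bmatrix}\psi(z)\\R(z)\end{bmatrix}=\begin{bmatrix}I\\Q(z)\end{bmatrix}.
\end{equation}
The square matrix is unitary. Hence, for $z,w\sim z_0$,
\[
I-\psi(z)^*\psi(w)=R(z)^*R(w)-Q(z)^*Q(w).
\]
Taking $w=z$ gives $Q(z)^*Q(z)\le(1-M_z^{-2})R(z)^*R(z)$. So $Q(z)=\hpsi(z)R(z)$ for a unique $\hpsi(z)$ vanishing on $(\Ran R(z))^\perp$, and $\|\hpsi(z)\|^2\le1-M_z^{-2}$ for every $\psi$. Thus
\begin{equation}\label{congr}
I-\psi(z)^*\psi(w)=R(z)^*\big(I-\hpsi(z)^*\hpsi(w)\big)R(w).
\end{equation}
This gives \eqref{part} for $z,w$ with $M=2M_zM_w$, so $\sim$ is transitive.

Inverting \eqref{julia} gives
\[
R(z)=(I+T^*\hpsi(z))^{-1}D_T,\qquad\psi(z)=T+D_{T^*}\hpsi(z)(I+T^*\hpsi(z))^{-1}D_T.
\]
Since $T\cD_T\subset\cD_{T^*}$ and $T^*\cD_{T^*}\subset\cD_T$, the strict contraction $T^*\hpsi(z)$ has range in $\cD_T$. So $\Ran R(z)$ is dense in $\cD_T$. Also $\cD_T^\perp$ reduces $I-\hpsi(z)^*\hpsi(w)$, which is the identity there. By \eqref{congr}, condition \eqref{adm} on the part of $z_0$ is therefore the same for $\psi$ and $\hpsi$. Choosing one $z_0$ in each part proves (b).

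For (a), suppose $\langle G(z,w)e,e'\rangle\ne0$. The Cauchy-Schwarz inequality for the kernel \eqref{adm}, at the vectors $u\otimes e$ and $v\otimes e'$, gives \eqref{part}.
\end{proof}

Any family as in (b) will be called a \emph{normalization} of $\Psi$. If \eqref{strict} holds, there is one part and $\Psi$ is a normalization of itself. For the coordinate functions on the full product $\D^{\mathbb N}$ there are many parts: $z\sim w$ means that the hyperbolic distances from $z_j$ to $w_j$ are bounded.

\subsection{Unitary colligations}\label{S:coll}

Fix a normalization and put $\E(z)(\psi)=\hpsi(z)$. Give $\Psi$ any topology in which every $\E(z)$ is norm continuous, for example the discrete one. Let $C_b$ denote bounded norm-continuous functions, and put $\fA=C_b(\Psi,\cL(\cY_T))$. The pointwise weak-$*$ topology of \cite{BGH} qualifies when $\cU_T$ and $\cY_T$ are finite dimensional. In general it does not ensure that $\E(z)\E(w)^*\in\fA$.

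A kernel $\Gamma$ with values in $\cL(\fA,\cL(\cY))$ is \emph{completely positive} if
\[
\sum_{i,j}\langle\Gamma(z_i,z_j)[a_i^*a_j]y_j,y_i\rangle\ge0
\]
for all finite families of points $z_i$, elements $a_i\in\fA$ and vectors $y_i\in\cY$. By \cite{BBLS}, this holds if and only if $\Gamma(z,w)[a]=H(z)\rho(a)H(w)^*$ for a unital $*$-representation $\rho$ of $\fA$ on a Hilbert space $\cX$ and operators $H(z)\in\cL(\cX,\cY)$.

Given $\rho$, let $\cX'=C_b(\Psi,\cL(\cY_T,\cU_T))\otimes_\rho\cX$. This is the Hilbert space with inner product $\langle g\otimes x,h\otimes x'\rangle=\langle\rho(h^*g)x,x'\rangle$. Put $L_gx=g\otimes x$. The formula $\sigma(b)(g\otimes x)=bg\otimes x$ defines a unital $*$-representation $\sigma$ of $C_b(\Psi,\cL(\cU_T))$. On elementary tensors one checks that
\[
L_g^*L_h=\rho(g^*h),\quad L_gL_h^*=\sigma(gh^*),\quad L_g\rho(a)=L_{ga},\quad\sigma(b)L_g=L_{bg}.
\]
Hence
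\begin{equation}\label{link}
\tau\colon\begin{bmatrix}a&g^*\\h&b\end{bmatrix}\mapsto\begin{bmatrix}\rho(a)&L_g^*\\L_h&\sigma(b)\end{bmatrix}
\end{equation}
is a $*$-representation of $C_b(\Psi,\cL(\cY_T\oplus\cU_T))$. The operators $Z(z)=L_{\E(z)^*}^*\colon\cX'\to\cX$ are strict contractions, and
\begin{equation}\label{ZZ}
Z(z)Z(w)^*=\rho(\E(z)\E(w)^*),\qquad Z(z)^*Z(w)=\sigma(\E(z)^*\E(w)).
\end{equation}
Following \cite{BGH}, a \emph{$\widehat\Psi$-unitary colligation} consists of such a $\rho$ and a unitary operator
\[
\bU=\begin{bmatrix}A&B\\C&D\end{bmatrix}\colon\cX\oplus\cU\to\cX'\oplus\cY.
\]

\section{The Schur-Agler class of an arbitrary collection of test functions}\label{S:main}

\begin{theorem}\label{T:main}
Let $\Psi$ be any collection of test functions and $\widehat\Psi$ any normalization of it. Let $\Omega_0\subset\Omega$ and $S_0\colon\Omega_0\to\cL(\cU,\cY)$. The following are equivalent.
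\begin{enumerate}
\item[$(1)$] $S_0$ extends to a function $S\in\SA_\Psi(\cU,\cY)$.
\item[$(1')$] $(I-S_0(z)^*S_0(w))\otimes G(z,w)\succeq0$ for every admissible kernel $G$ on $\Omega_0$ of finite size at most $\min\{\dim\cU,\dim\cY\}$.
\item[$(2)$] For each part $\Delta$ there is a completely positive kernel $\Gamma$ on $\Delta\cap\Omega_0$ with
\begin{equation}\label{AD}
I-S_0(z)S_0(w)^*=\Gamma(z,w)[I-\E(z)\E(w)^*],\quad z,w\in\Delta\cap\Omega_0.
\end{equation}
\item[$(3)$] For each part $\Delta$ there is a $\widehat\Psi$-unitary colligation with
\begin{equation}\label{TF}
S_0(z)=D+C(I-Z(z)A)^{-1}Z(z)B,\quad z\in\Delta\cap\Omega_0.
\end{equation}
\end{enumerate}
In particular, the three conditions of Theorem \ref{T:BGH} are equivalent for every $\cY_T$.
\end{theorem}

Lemma \ref{L:rep} gives $(1)\Rightarrow(1')$. We go on to prove $(1')\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$.

\begin{proof}[Proof of $(1')\Rightarrow(2)$]
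By Lemma \ref{L:rep}, the positivity in $(1')$ holds for admissible kernels of every size.

\textbf{Step 1: finite data.} Let $F\subset\Delta\cap\Omega_0$ be finite, and let $\cY_0\subset\cY$ have a finite orthonormal basis $(y_i)$. Let $\cC$ be the convex cone of Hermitian block matrices
\[
\Xi(z,w)=\Gamma(z,w)[I-\E(z)\E(w)^*],\quad z,w\in F,
\]
where $\Gamma$ is completely positive with values in $\cL(\fA,\cL(\cY_0))$. Such a $\Gamma$ satisfies
\begin{equation}\label{bound}
\|\Gamma(z,w)\|^2\le\|\Gamma(z,z)[I]\|\,\|\Gamma(w,w)[I]\|,\qquad\Gamma(z,z)[I]\le\frac{\Xi(z,z)}{1-\|\E(z)\|^2}.
\end{equation}
So a convergent sequence in $\cC$ comes from a bounded sequence of kernels $\Gamma$. Any weak-$*$ cluster point of these is completely positive, and hence $\cC$ is closed.

The kernels $\Gamma(z,w)[a]=h(z)a(\psi)h(w)^*$, with $h(z)\in\cL(\cY_T,\cY_0)$, show that $\cC$ contains
\begin{equation}\label{gens}
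h(z)(I-\hpsi(z)\hpsi(w)^*)h(w)^*.
\end{equation}
It also contains every positive kernel $K$. To see this, fix $\psi$ and a unit vector $y\in\cY_T$, and take
\[
\Gamma(z,w)[a]=\frac{\langle a(\psi)y,y\rangle}{1-\langle\hpsi(z)\hpsi(w)^*y,y\rangle}\,K(z,w).
\]
This is completely positive by the geometric series and the Schur product theorem.

Let $\Xi^0$ be the compression of $I-S_0(z)S_0(w)^*$ to $\cY_0$, and suppose $\Xi^0\notin\cC$. There is a Hermitian matrix $L$ such that
\[
\Lambda(\Xi)=\sum_{z,w,i,j}\langle\Xi(z,w)y_j,y_i\rangle L_{ij}(z,w)
\]
is nonnegative on $\cC$ and negative at $\Xi^0$. Testing on positive kernels gives $L\succeq0$. Testing on \eqref{gens} gives $(I-\hpsi(z)\hpsi(w)^*)\otimes L(z,w)\succeq0$. These two properties and $\Lambda(\Xi^0)<0$ persist when a small positive multiple of $I$ is added to $L$, so we may take $L$ invertible.

By \eqref{flip} and Proposition \ref{P:parts}(b), $L^{-1}$ is admissible. The hypothesis and \eqref{flip} now give $(I-S_0(z)S_0(w)^*)\otimes L(z,w)\succeq0$. Evaluating at the vector $\sum_jy_j\otimes e_j$ at every node gives $\Lambda(\Xi^0)\ge0$. This contradiction shows that $\Xi^0\in\cC$.

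\textbf{Step 2: the general case.} For each pair $(F,\cY_0)$ choose a $\Gamma$ representing $\Xi^0$, and extend it by zero. By \eqref{bound} the resulting net is bounded at each $(z,w)$. By Tychonoff's theorem, along a subnet all the operators $\Gamma(z,w)[a]$ converge weakly. The limit is completely positive and satisfies \eqref{AD}.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$]
Write $\Gamma(z,w)[a]=H(z)\rho(a)H(w)^*$. By \eqref{AD} and \eqref{ZZ},
\[
\begin{bmatrix}Z(w)^*H(w)^*y\\y\end{bmatrix}\mapsto\begin{bmatrix}H(w)^*y\\S_0(w)^*y\end{bmatrix}
\]
defines an isometry from a subspace of $\cX'\oplus\cY$ into $\cX\oplus\cU$. Fix $\psi$ and add to $\rho$ the representation $a\mapsto a(\psi)\otimes I_\cE$, where $\cE$ has infinite dimension larger than that of all the spaces above. This adds $\cY_T\otimes\cE$ to $\cX$ and $\cU_T\otimes\cE$ to $\cX'$. The domain and range of the isometry now have complements of equal dimension, so it extends to a unitary $\bU^*$. Then
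\[
H(z)=H(z)Z(z)A+C,\qquad S_0(z)=H(z)Z(z)B+D.
\]
Thus $H(z)=C(I-Z(z)A)^{-1}$, and \eqref{TF} follows.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
Define $S$ on the whole of each part by the right side of \eqref{TF}, and put $J(z)=(I-AZ(z))^{-1}B$. Then
\[
\bU\begin{bmatrix}Z(z)J(z)\\I\end{bmatrix}=\begin{bmatrix}J(z)\\S(z)\end{bmatrix}.
\]
Since $\bU$ is isometric, \eqref{ZZ} gives, for $z,w$ in the same part,
\begin{equation}\label{rightAD}
I-S(z)^*S(w)=J(z)^*\sigma\big(I-\E(z)^*\E(w)\big)J(w).
\end{equation}
Let $G$ be an admissible kernel of finite size. As $z,w$ run through a finite subset of a part, the matrix
\[
\big[G_{ij}(z,w)(I-\E(z)^*\E(w))\big]_{(z,i),(w,j)}
\]
is positive at every $\psi$. It is therefore a positive matrix over the $C^*$-algebra $C_b(\Psi,\cL(\cU_T))$, and it remains positive when $\sigma$ is applied to its entries. By \eqref{rightAD}, $(I-S(z)^*S(w))\otimes G(z,w)\succeq0$ on each part. By Proposition \ref{P:parts}(a) the same holds on $\Omega$. Lemma \ref{L:rep}(c) completes the proof.
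\end{proof}

When $\dim\cY_T<\infty$, the decomposition \eqref{AD} is an integral over a compactification of $\Psi$ \cite{BGH}. For the infinite-dimensional analogue, call $\phi\colon\Omega\to\cL(\cU_\phi,\cY_\phi)$ a \emph{limit test function} if it is a pointwise weak limit of functions $u^*\psi(\cdot)v$, with $\psi\in\Psi$ and $u,v$ constant contractions. We assume \eqref{strict} and take $\widehat\Psi=\Psi$. In general, one applies the result to $\widehat\Psi$ on each part.

\begin{proposition}\label{P:integral}
Suppose that $\cY$ and the set $\{\E(z)\colon z\in\Omega\}$ are norm separable. Then the conditions of Theorem \ref{T:main} hold if and only if
\[
I-S_0(z)S_0(w)^*=H(z)\Big(\int^\oplus\big(I-\phi_t(z)\phi_t(w)^*\big)\,d\mu(t)\Big)H(w)^*,\quad z,w\in\Omega_0,
\]
for a measurable field of limit test functions $\phi_t$ and bounded operators $H(z)$.
\end{proposition}

\begin{proof}
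Compressions and weak limits preserve the inequality $\|\pi(\cdot)\|\le1$, so $\|\phi_t\|_\Psi\le1$. If the formula holds, \eqref{flip} gives $(1')$ for invertible kernels on finite sets, and hence for all kernels.

Conversely, take $\rho$ and $H(z)=C(I-Z(z)A)^{-1}$ from the proof of $(2)\Rightarrow(3)$. Let $\mathfrak L$ be the separable unital $C^*$-algebra generated by $q=\left[\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right]$ and the elements $e(z)=\left[\begin{smallmatrix}0&\E(z)\\0&0\end{smallmatrix}\right]$. Since $H(z)$ depends continuously on $\E(z)$, the vectors $H(z)^*y$ lie in a separable reducing subspace for $\tau(\mathfrak L)$, with $\tau$ as in \eqref{link}. On this subspace $\tau|_{\mathfrak L}$ is a direct integral of irreducible representations $\tau_t$ \cite[8.5.2]{Dix}. The formula holds with
\[
\phi_t(z)=\tau_t(e(z))\colon\Ran\tau_t(I-q)\to\Ran\tau_t(q).
\]

It remains to see that $\phi_t$ is a limit test function. Fix a unit vector $\xi$ for $\tau_t$. The states $a\mapsto\langle a(\psi)\xi',\xi'\rangle$ detect positivity in $\mathfrak L$. So a net of them, given by pairs $(\psi_\alpha,\xi_\alpha)$, converges weak-$*$ to the pure state $\langle\tau_t(\cdot)\xi,\xi\rangle$ \cite[3.4.1]{Dix}. By Kadison's transitivity theorem, finite orthonormal systems in the target and domain of $\phi_t$ have the form $\tau_t(a_i)\xi$ and $\tau_t(b_j)\xi$, with $a_i=qa_i$ and $b_j=(I-q)b_j$. Let $u_\alpha$ and $v_\alpha$ send these vectors to $a_i(\psi_\alpha)\xi_\alpha$ and $b_j(\psi_\alpha)\xi_\alpha$, and vanish on the orthogonal complements. Their norms have upper limit at most $1$. The matrix entries of $u_\alpha^*\psi_\alpha(z)v_\alpha$ in these systems tend to those of $\phi_t(z)$. Rescaling, and then enlarging the systems, finishes the proof.
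\end{proof}

\begin{example}\label{E:fail}
Neither the normalization nor the limit test functions can be omitted; compare \cite[Section 5.2]{DM}. Let $\Omega=\{0,\frac12\}$ and $0<r_j\uparrow1$. There are no positive kernels $K_j$ with
\begin{equation}\label{nosum}
1-z\overline w=\sum_jK_j(z,w)(1-r_j^2z\overline w).
\end{equation}
Indeed, after division by $1-z\overline w$, each summand is positive and must be a multiple of the $2\times2$ matrix of ones. But $(1-r_j^2z\overline w)/(1-z\overline w)$ is positive definite, and so is its Schur product with any positive matrix without zeros on the diagonal.

Take $\psi_j(z)=b_j(r_jz)$, where the $b_j$ are automorphisms of $\D$ with $b_j(0)\to1$. The kernel $1-\psi_j(z)\overline{\psi_j(w)}$ is congruent to $1-r_j^2z\overline w$, so $s(z)=z$ lies in $\SA_\Psi$. The sequences $(1-\psi_j(z)\overline{\psi_j(w)})_j$ lie in $c_0$, so \eqref{AD} with $\psi_j$ in place of $\hpsi_j$ would give \eqref{nosum}.

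Likewise $s\in\SA_{\{\psi\}}$ for the single test function $\psi(z)=\operatorname{diag}(r_jz)$, which satisfies \eqref{strict}. A decomposition $H(z)\big((I-\psi(z)\psi(w)^*)\otimes I\big)H(w)^*$ would again give \eqref{nosum}.
\end{example}

\begin{remark}
Cone separation and the lurking isometry are due to Agler \cite{Ag}, and our use of them follows \cite{BGH,DM}. Families of idempotents were used for interpolation by Paulsen \cite{Pau}, and Lemma \ref{L:rep}(b) is in the spirit of Smith's lemma (see \cite{Pi}). Condition \eqref{part} is a form of Shmul'yan equivalence for the contractions $\bigoplus_\psi\psi(z)$; see \cite{BS,tH}. The map $\psi\mapsto\hpsi$ is the classical linear-fractional map of the operator Schur algorithm. Scalar holomorphic test functions were normalized at a point in \cite{BBC}.
\end{remark}

\section{The size of the admissible kernels}\label{S:size}

Let $1\le k\le N$ and $p\ge1$ be integers. Denote by $\kappa(N,k,p)$ the least constant such that
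\[
\|S\|_\Psi\le\kappa(N,k,p)\,\|S\|_{\Psi,k}
\]
for every $\Psi$ and every $\cL(\cU,\cY)$-valued $S$ on at most $p$ points with $\min\{\dim\cU,\dim\cY\}=N$.

\begin{theorem}\label{T:size}
There is an absolute constant $c>0$ for which the following hold.
\begin{enumerate}
\item[(a)] $\kappa(N,k,p)\le\sqrt{\min\{N/k,p\}}$.
\item[(b)] $\kappa(N,k,p)=\sqrt{N/k}$ if $p>N^2$.
\item[(c)] $\kappa(N,k,p)\ge c\sqrt{\min\{N/k,p\}}$.
\item[(d)] $\kappa(N,k,p)=1$ if and only if $k=N$ or $p\le2$.
\end{enumerate}
The bound in (a) also holds when $N$ or $p$ is infinite. The lower bounds come from $N\times N$ data and test functions satisfying \eqref{strict}. In (b) and (c) these are the coordinate functions of a polydisk.
\end{theorem}

\subsection{The upper bound}

We write $\Av$ for the average with respect to a unitarily invariant probability measure.

\begin{proof}[Proof of (a)]
Let $\pi$ be admissible. Suppose $\dim\cU=N<\infty$, and let $P$ range over the orthogonal projections of rank $k$ on $\cU$. For a unit vector $\xi$ we have $\xi=\frac Nk\Av(P\otimes I)\xi$ and $\Av\|(P\otimes I)\xi\|^2=k/N$. By Lemma \ref{L:rep}(b),
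\[
\|\pi(S)\xi\|\le\tfrac Nk\|S\|_{\Psi,k}\Av\|(P\otimes I)\xi\|\le\sqrt{N/k}\,\|S\|_{\Psi,k}.
\]
If $\dim\cY=N$, argue with $\pi(S)^*$.

For the other bound, take unit vectors with finite Schmidt decompositions
\begin{equation}\label{schmidt}
\xi=\sum_j\lambda_j\,u_j\otimes h_j,\qquad\eta=\sum_i\mu_i\,y_i\otimes g_i.
\end{equation}
Then $\langle\pi(S)\xi,\eta\rangle=\sum\mu_i\lambda_jx_{ij}$, where $x_{ij}=\langle\pi(S)(u_j\otimes h_j),y_i\otimes g_i\rangle$. Viewed as an operator, $\pi(S)(u_j\otimes h_j)$ has rank at most $p$. Its Hilbert-Schmidt norm is at most $\|S\|_{\Psi,1}$ by Lemma \ref{L:rep}(b). Its trace norm dominates $\sum_i|x_{ij}|$, so $\sum_i|x_{ij}|\le\sqrt p\,\|S\|_{\Psi,1}$. The same argument for $\pi(S)^*$ bounds $\sum_j|x_{ij}|$. Schur's test gives $\|\pi(S)\|\le\sqrt p\,\|S\|_{\Psi,1}$.
\end{proof}

\subsection{Linear test functions}

For a linear matrix function $S(z)=\sum_{a=1}^dz_aA_a$ and a $d$-tuple $T$ of operators on $\cH$, put $S(T)=\sum A_a\otimes T_a$. We identify $\sum e_j\otimes\xi_j\in\C^N\otimes\cH$ with the operator $e_j\mapsto\xi_j$. For $N\times N$ coefficients,
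\begin{equation}\label{pairing}
\langle S(T)\xi,\eta\rangle=\sum_a\tr(A_a^{T}\,\eta^*T_a\xi).
\end{equation}
Let $F_\epsilon=\{0,\epsilon e_1,\dots,\epsilon e_d\}\subset\C^d$.

\begin{lemma}\label{L:linear}
Let $\Psi$ be a bounded family of linear matrix functions on $\C^d$, so that \eqref{strict} holds on $F_\epsilon$ for small $\epsilon$. Let $\mathcal T$ be the set of $d$-tuples $T$ of square matrices with $\|\psi(T)\|\le1$ for all $\psi$. For every linear matrix function $S$,
\begin{align*}
\|S|_{F_\epsilon}\|_{\Psi,k}&\le\sup\{\|S(T)\|\colon T\in\mathcal T,\ \operatorname{rank}T_a\le k\text{ for all }a\},\\
\liminf_{\epsilon\to0}\|S|_{F_\epsilon}\|_\Psi&\ge\sup\{\|S(B)\|\colon B\in\mathcal T\}.
\end{align*}
\end{lemma}

\begin{proof}
For the first inequality, put $T_a=\epsilon\pi_{\epsilon e_a}$ in Lemma \ref{L:rep}(a).

For the second, let $B\in\mathcal T$ act on $\C^n$. After a small change we may assume that $\sup_\psi\|\psi(B)\|<1$ and that $B_1$ is invertible. Define $W$ on $(\C^n)^d$ by $(Wv)_1=B_1v_1$ and $(Wv)_a=B_av_1+\sqrt\epsilon\,v_a$ for $a>1$. Then $\|W^{-1}\|=O(\epsilon^{-1/2})$. Let $P_a$ be the coordinate projections, and define
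\[
T_a(h,v)=\big((Wv)_a,\ \epsilon W^{-1}P_aWv\big)\quad\text{on }\C^n\oplus(\C^n)^d.
\]
We have $T_aT_b=\epsilon\delta_{ab}T_a$. So $\pi_{\epsilon e_a}=T_a/\epsilon$ and $\pi_0=I-\sum T_a/\epsilon$ form a representation. As $\epsilon\to0$, $T_a$ tends to the map $(h,v)\mapsto(B_av_1,0)$. Hence $\pi$ is admissible for small $\epsilon$, and $\|\pi(S)\|\to\|S(B)\|$.
\end{proof}

In the next two proofs $\Psi=\{z_1,\dots,z_d\}$, so $\mathcal T$ consists of the tuples of contractions.

\begin{proof}[Proof of (b)]
Let $d=N^2$. Let $U_1,\dots,U_d$ be $N\times N$ unitaries that are orthogonal in the Hilbert-Schmidt inner product, such as the Weyl matrices. Then $\sum U_aXU_a^*=N\tr(X)I$ for all $X$. For $S(z)=\sum z_a\overline{U_a}$ we have $\|S(U)\|=N^2$. If the $T_a$ are contractions of rank at most $k$ and $\xi,\eta$ are unit vectors, \eqref{pairing} gives
\[
|\langle S(T)\xi,\eta\rangle|\le\sqrt k\sum_a\|\xi U_a^*\eta^*\|_2\le\sqrt{kd}\Big(\sum_a\|\xi U_a^*\eta^*\|_2^2\Big)^{1/2}=\sqrt k\,N^{3/2}.
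\]
Now apply Lemma \ref{L:linear} and (a).
\end{proof}

\begin{proof}[Proof of (c)]
We may assume $p\ge2$. Put $d=\min\{\lfloor N/k\rfloor,p-1\}$, so that $dk\le N$ and $d\ge\frac12\min\{N/k,p\}$.

For a matrix $M$, let $|M|_k$ be the $\ell^2$ norm of its $k$ largest singular values. This is the maximum of $\|Mw\|_2$ over contractions $w$ with $k$ columns. If $M'$ has rank at most $k$, then $|\tr(M^TM')|\le|M|_k\|M'\|_2$.

\textbf{Step 1: the coefficients.} There are $N\times N$ matrices $A_1,\dots,A_d$ with entries $\pm N^{-1/2}$ such that
\begin{equation}\label{random}
\sum_a|u^*A_av|_k^2\le14^2s
\end{equation}
for all $s\le N$ and all $N\times s$ contractions $u,v$.

Choose the signs independently and uniformly, and fix $s$. The supremum of the square root of the left side of \eqref{random} is the supremum of
\[
\operatorname{Re}\sum_a\tr(b_a^*u^*A_avw_a)
\]
over $u$, $v$, tuples $(w_a)$ of $s\times k$ contractions, and tuples $(b_a)$ of $s\times k$ matrices with $\sum\|b_a\|_2^2\le1$. This is a real $4$-linear form on four unit balls of total real dimension $4Ns+4dsk\le8Ns$. Its supremum is at most twice its maximum on a product of $\frac18$-nets. That product can be chosen with at most $17^{8Ns}\le e^{23Ns}$ points.

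At each point the form is a sum of independent signs whose squared coefficients total at most $1/N$. By Hoeffding's inequality it exceeds $7\sqrt s$ with probability at most $e^{-24Ns}$. So \eqref{random} fails with probability at most $\sum_{s\ge1}e^{-Ns}<1$.

Put $S(z)=\sum z_aA_a$. The case $s=1$ gives $\|A_a\|\le14$. Formula \eqref{pairing} with $\xi=\eta=N^{-1/2}I$ gives $\|S(A/14)\|\ge d/14$.

\textbf{Step 2: tuples of small rank.} We show that $\|S(T)\|\le168\sqrt d$ for contractions $T_a$ of rank at most $k$. By Lemma \ref{L:linear} this gives $\kappa(N,k,p)\ge\sqrt d/2352$, and (c) follows.

Write unit vectors $\xi,\eta$ as in \eqref{schmidt}, with $N$ terms and decreasing nonnegative coefficients, enlarging $\cH$ if necessary. Then
\begin{equation}\label{bigsum}
\langle S(T)\xi,\eta\rangle=\sum_{a,i,j}\mu_i\lambda_j\alpha^a_{ij}t^a_{ij},\qquad\alpha^a_{ij}=\langle A_au_j,y_i\rangle,\quad t^a_{ij}=\langle T_ah_j,g_i\rangle.
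\end{equation}
Each $t^a$ is a contraction of rank at most $k$. Let $\alpha^a[s]$ be the upper left corner of $\alpha^a$ of size $\min\{s,N\}$. By \eqref{random}, $\sum_a|\alpha^a[s]|_k^2\le14^2s$. Write $\mu_i^2=\sum_{s\ge i}c_s$, where $c_s\ge0$ and $\sum sc_s=1$.

Divide the indices into the singletons $\{1\},\dots,\{k\}$ and the intervals $(r,2r]$, $r=k,2k,4k,\dots$. Consider first the pairs $(i,j)$ in which the block of $i$ does not precede that of $j$. By the Cauchy-Schwarz inequality, those with $j\le k$ contribute to \eqref{bigsum} at most
\[
\sqrt d\,\Big(\sum_a\sum_{j\le k,\ i\ge j}\mu_i^2|\alpha^a_{ij}|^2\Big)^{1/2}\le\sqrt d\,\Big(\sum_sc_s\sum_a|\alpha^a[s]|_k^2\Big)^{1/2}\le14\sqrt d.
\]
Next take the rectangle $i>r$, $r<j\le2r$. There $\lambda_j\le r^{-1/2}$, so the matrix $[\lambda_jt^a_{ij}]$ has rank at most $k$ and Hilbert-Schmidt norm at most $\sqrt{k/r}$. The description of $|\cdot|_k$ as a maximum shows that, on this rectangle,
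\[
\big|[\mu_i\alpha^a_{ij}]\big|_k^2\le\sum_{s>r}c_s|\alpha^a[2s]|_k^2.
\]
So the rectangle contributes at most $14\sqrt{2dk/r}$. The sum of these bounds over $r$ is less than $70\sqrt d$.

The pairs considered thus contribute at most $84\sqrt d$. The remaining pairs are treated in the same way after transposing, with smaller sets of rows. The total is at most $168\sqrt d$.
\end{proof}

\begin{proof}[Proof of (d)]
The case $k=N$ is Lemma \ref{L:rep}(c). On two points, a representation of finite multiplicity is given by an idempotent matrix $\left[\begin{smallmatrix}I&X\\0&0\end{smallmatrix}\right]$. The singular value decomposition of $X$ splits it orthogonally into representations of multiplicity one. So $\kappa(N,k,p)=1$ for $p\le2$.

It remains to prove $\kappa(N,N-1,3)>1$ for $N\ge2$. Let $B_1=\operatorname{diag}(1,\dots,N)$, and let $B_2$ be $I$ plus the matrix of ones. These positive definite matrices have no common nontrivial invariant subspace. Let $\Psi$ be the bounded family of all linear $N\times N$ functions $\psi(z)=z_1\psi_1+z_2\psi_2$ with $\|\psi(B)\|\le1$. Put $S(z)=z_1B_1+z_2B_2$.

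The positive operator $S(B)$ acts by $\xi\mapsto\sum B_a\xi B_a$. Let $\lambda$ be its norm. We use the usual Perron-Frobenius argument. The eigenspace for $\lambda$ is spanned by Hermitian matrices. If $\xi=\xi_+-\xi_-$ is one of them, then $\langle S(B)|\xi|,|\xi|\rangle\ge\langle S(B)\xi,\xi\rangle$. So $|\xi|$, and hence $\xi_\pm$, belong to the eigenspace. The kernels of $\xi_\pm$ are then invariant under $B_1$ and $B_2$, so $\xi$ is definite or zero. Thus the eigenspace is spanned by a single positive definite unit vector $\xi_0$. The vector state at $\xi_0$ is therefore the only functional of norm one on $\cL(\C^N\otimes\C^N)$ with value $\lambda$ at $S(B)$.

Suppose that the first supremum in Lemma \ref{L:linear}, for $k=N-1$, were at least $\lambda$. Taking limits of the matrices $\eta^*T_a\xi$ in \eqref{pairing}, we would get singular matrices $Y_1,Y_2$ for which the functional $\psi(B)\mapsto\sum\tr(\psi_a^TY_a)$ has norm one and value $\lambda$ at $S(B)$. By the Hahn-Banach theorem and the uniqueness just proved, $Y_1=\xi_0B_1\xi_0$. This matrix is invertible, a contradiction. Lemma \ref{L:linear} now gives the assertion.
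\end{proof}

\subsection{The bidisk}

Let $\Psi=\{z_1,z_2\}$ on $\D^2$. For a matrix function $S$ on a finite set, $\|S\|_\Psi$ is the least supremum norm of a holomorphic interpolant on $\D^2$. This is Agler's Pick theorem \cite{AM,BT}; it also follows from Theorem \ref{T:main} and And\^o's inequality. On the disk one scalar kernel serves for data of every size. The bidisk behaves differently.

\begin{theorem}\label{T:bidisk}
For $1\le k<N$ there are a finite set $F\subset\D^2$ and a function $S\colon F\to\C^{N\times N}$ with
\[
\|S\|_\Psi>\max\big\{1,\tfrac13\sqrt{N/k}\big\}\,\|S\|_{\Psi,k}.
\]
\end{theorem}

The nodes will lie on a configuration of lines.

\begin{lemma}\label{L:nodes}
Let $\zeta_{aj}\in\C^2$ $(1\le a\le r$, $1\le j\le m)$ be nonzero and pairwise linearly independent. Let $c_{aj}\in\C\setminus\{0\}$ and $n\ge rm$. There are a finite set $F\subset\C^2$, points $x_a\in F$ and complex measures $\mu_a$ on $F$ such that:
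\begin{enumerate}
\item[(i)] $\mu_a(\{x_b\})\ne0$ if and only if $a=b$;
\item[(ii)] a function on $F$ agrees with a polynomial of degree less than $n$ if and only if every $\mu_a$ annihilates it;
\item[(iii)] $\int q\,d\mu_a=\sum_jc_{aj}q(\zeta_{aj})$ for every homogeneous polynomial $q$ of degree $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take lines $\Lambda_{aj}=\{b_{aj}+t\zeta_{aj}\colon t\in\C\}$, no three concurrent. On each choose $n+1$ nodes, including its $rm-1$ intersections with the others. At least two nodes on each line remain free. Let $\nu_{aj}$ be the $n$th divided difference in $t$ on $\Lambda_{aj}$, with mass $\prod_{l\ne i}(t_i-t_l)^{-1}$ at the node $t_i$. It annihilates polynomials of degree less than $n$, and it sends a homogeneous $q$ of degree $n$ to $q(\zeta_{aj})$.

Conversely, suppose a function $f$ on the nodes is annihilated by all the $\nu_{aj}$. It extends to the union of the lines as a polynomial of degree less than $n$ on each. Suppose a polynomial $g$ of degree less than $n$ agrees with $f$ on $l$ of the lines, with affine equations $h_1=0,\dots,h_l=0$. On the next line $f-g$ has $l$ distinct zeros, so it equals $h_1\cdots h_l\,g'$ there for a polynomial $g'$ of degree less than $n-l$. Add this product to $g$. By induction, $f$ agrees with a polynomial of degree less than $n$. So the $\nu_{aj}$ span the measures on the nodes that annihilate such polynomials.

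For $j>1$, let $o_{aj}$ be the intersection of $\Lambda_{a1}$ and $\Lambda_{aj}$. Moving two free nodes of $\Lambda_{aj}$ gives $\nu_{aj}(\{o_{aj}\})$ any prescribed nonzero value. We arrange that $c_{a1}\nu_{a1}+c_{aj}\nu_{aj}$ has no mass at $o_{aj}$. Let $F$ consist of the nodes other than the $o_{aj}$. The combinations of the $\nu_{aj}$ supported on $F$ are exactly the combinations of the measures $\mu_a=\sum_jc_{aj}\nu_{aj}$. This gives (ii) and (iii). For (i), let $x_a$ be a free node of $\Lambda_{a1}$.
\end{proof}

\begin{lemma}\label{L:embed}
Let $f_1,\dots,f_r$ be linearly independent integrable functions on a measure space. On $r$-tuples of $N\times N$ matrices put $|Y|=\int\|\sum f_aY_a\|_1$. Let $|A|'$ be the dual norm for the pairing $\sum\tr(A_a^TY_a)$. For every $\delta>0$ there are a finite set $F\subset\D^2$ and scalar functions $v_a$ on $F$, each supported at one point, such that for all $A$,
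\[
(1-\delta)|A|'\le\Big\|\sum_av_aA_a\Big\|_\Psi\le(1+\delta)|A|'.
\]
\end{lemma}

\begin{proof}
In finite dimensions, pointwise convergence of seminorms to a norm is locally uniform and passes to the duals. We may therefore approximate in stages. Approximating the $f_a$ by simple functions, we may assume that $|Y|=\sum_{j=1}^m\|\sum_ac_{aj}Y_a\|_1$ with all $c_{aj}\ne0$.

Put $n=2rm$, and let $q$ range over the homogeneous $N\times N$ polynomials of degree $n$, with the supremum norm on $\D^2$. Given vectors $\zeta_{aj}$, set
\[
\ell_a(q)=\sum_jc_{aj}q(\zeta_{aj}),\qquad|Y|_\zeta=\max_{\|q\|_\infty\le1}\Big|\sum_a\tr(\ell_a(q)^TY_a)\Big|.
\]
Let $\omega=e^{2\pi i/m}$. The polynomials
\[
h_j(z)=z_1^{n}\Big(\frac1m\sum_{s=0}^{m-1}(\omega^{-j}z_2/z_1)^s\Big)^2
\]
satisfy $h_j(1,\omega^l)=\delta_{jl}$, and $\sum_j|h_j|=1$ on the torus. So for $\|q\|_\infty\le1$ the values $q(1,\omega^j)$ range over all $m$-tuples of contractions. Hence $|Y|_\zeta=|Y|$ when $\zeta_{aj}=(1,\omega^j)$. Perturb the $\zeta_{aj}$ slightly to make them pairwise independent. It now suffices to approximate the dual norm
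\[
|A|'_\zeta=\min\{\|q\|_\infty\colon\ell_a(q)=A_a\text{ for all }a\}.
\]

Take $F$, $x_a$, $\mu_a$ from Lemma \ref{L:nodes}. On $\epsilon F$, let $v_a$ equal $\epsilon^n/\mu_a(\{x_a\})$ at $\epsilon x_a$ and zero elsewhere. Put $S_\epsilon=\sum v_aA_a$. The function $f(x)=\epsilon^{-n}S_\epsilon(\epsilon x)$ on $F$ is independent of $\epsilon$, and $\int f\,d\mu_a=A_a$.

If $\ell_a(q)=A_a$ for all $a$, then $f-q$ agrees on $F$ with a polynomial $g$ of degree less than $n$. The polynomial $q(z)+\epsilon^ng(z/\epsilon)$ interpolates $S_\epsilon$. So $\|S_\epsilon\|_\Psi\le|A|'_\zeta+O(\epsilon)$.

Conversely, let $\Phi=\sum\Phi_l$ be the homogeneous expansion of an interpolant of least norm. Then $\|\Phi_l\|_\infty\le\|S_\epsilon\|_\Psi=O(1)$, and
\[
A_a=\epsilon^{-n}\int\Phi(\epsilon x)\,d\mu_a(x)=\ell_a(\Phi_n)+O(\epsilon).
\]
Hence $|A|'_\zeta\le\|S_\epsilon\|_\Psi+O(\epsilon)$.
\end{proof}

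\begin{proof}[Proof of Theorem \ref{T:bidisk}]
Let $x,y$ range independently over the unit sphere of $\C^N$. Let $\beta$ be the maximum of $|\Av x^*\theta(xy^*)y|$ over the linear maps $\theta$ on $\C^{N\times N}$ whose values all have rank at most $k$ and which satisfy $\Av\|\theta(xy^*)\|_1\le1$.

\textbf{Step 1: the data.} Let $\mathcal W$ be the set of $N\times N$ matrices with entries in $\{0,\dots,k+1\}$. Consider tuples $Y$ made up of the values $\theta(e_{ij})$ of a linear map $\theta$ and further matrices $Y_W$, $W\in\mathcal W$. For $R>1$, the norm
\[
|Y|=\Av\|\theta(xy^*)\|_1+R\sum_{W\in\mathcal W}\|Y_W-\theta(W)\|_1
\]
has the form required in Lemma \ref{L:embed}. Let $A$ represent the functional $Y\mapsto\Av x^*\theta(xy^*)y$. Taking $\theta$ to be the identity and $Y_W=W$ shows that $|A|'\ge1$. Apply Lemma \ref{L:embed} with $\delta=1/R$ and put $S_R=\sum v_aA_a$. Then $\|S_R\|_\Psi\ge1-1/R$.

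Let $\pi$ be admissible of multiplicity at most $k$, and let $\xi,\eta$ be unit vectors. The matrices $Y_a=\eta^*\pi(v_a)\xi$ have rank at most $k$. By \eqref{pairing} and duality, $|Y|\le1+1/R$ and
\[
\langle\pi(S_R)\xi,\eta\rangle=\Av x^*\theta(xy^*)y.
\]
As $R\to\infty$ these maps $\theta$ remain bounded, and any limit satisfies $\operatorname{rank}\theta(W)\le k$ for $W\in\mathcal W$. The minors of order $k+1$ of $\theta(X)$ are polynomials of degree at most $k+1$ in $X$. They vanish on the grid $\mathcal W$, hence identically. Therefore $\limsup\|S_R\|_{\Psi,k}\le\beta$. It remains to prove $\beta<\min\{1,3\sqrt{k/N}\}$.

\textbf{Step 2: $\beta<1$.} Otherwise some nonzero $\theta$ with values of rank at most $k$ satisfies $|x^*\theta(xy^*)y|=\|\theta(xy^*)\|_1$ for all $x,y$. Then every $xy^*$ is an eigenvector of $\theta$. The eigenvalue is continuous in $(x,y)$ and takes finitely many values, so it is constant. Thus $\theta$ is a nonzero multiple of the identity, contrary to $k<N$.

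\textbf{Step 3: $\beta<3\sqrt{k/N}$.} Let $M_0$ be a value of $\theta$ of largest rank $l$, and let $M$ be any other value. In bases where $M_0=I_l\oplus0$, the minors of order $l+1$ of $M_0+tM$ vanish. Their terms linear in $t$ show that $M$ maps $\ker M_0$ into $\Ran M_0$. So there are orthogonal projections $P,Q$ of rank $k$ with
\[
\theta(X)=\theta(X)P+Q\theta(X)(I-P)\quad\text{for all }X.
\]
Put $\gamma=\Av\|Py\|$. We have $\Av\|Py\|^2=k/N$ and $\Av\|Py\|^4=\frac{k(k+1)}{N(N+1)}\le2k^2/N^2$. H\"older's inequality gives $\gamma\ge\sqrt{k/(2N)}$. By unitary invariance,
\[
\Av(Py)y^*=\frac1NP,\qquad\Av\frac{Py}{\|Py\|}\,y^*=\frac\gamma kP.
\]
Since $\theta(xy^*)$ is conjugate linear in $y$, it follows that
\[
|\Av x^*\theta(xy^*)Py|=\frac{k}{N\gamma}\Big|\Av x^*\theta(xy^*)\frac{Py}{\|Py\|}\Big|\le\sqrt{2k/N}.
\]
The same argument in the variable $x$ bounds the term containing $Q$. Hence $\beta\le2\sqrt{2k/N}<3\sqrt{k/N}$.
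\end{proof}

\begin{remark}
The limiting tuples in Lemma \ref{L:linear} are those of Parrott \cite{Par}. Testing $\sum A_a\otimes T_a$ with random coefficients is a standard device of operator space theory; see \cite{Pi}. The lines in Lemma \ref{L:nodes} are related to the interpolation lattices of Chung and Yao \cite{CY}. The observation on spaces of matrices of bounded rank in Step 3 is due to Flanders \cite{Fl}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ag} J.~Agler, \emph{On the representation of certain holomorphic functions defined on a polydisc}, Oper. Theory Adv. Appl. \textbf{48} (1990), 47--66.

\bibitem{AM} J.~Agler and J.E.~McCarthy, \emph{Nevanlinna-Pick interpolation on the bidisk}, J. Reine Angew. Math. \textbf{506} (1999), 191--204.

\bibitem{BS} C.~Badea and L.~Suciu, \emph{Harnack and Shmul'yan pre-order relations for Hilbert space contractions}, arXiv:1512.01990.

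\bibitem{BBtH} J.A.~Ball, V.~Bolotnikov and S.~ter Horst, \emph{A constrained Nevanlinna-Pick interpolation problem for matrix-valued functions}, arXiv:0809.2345.

\bibitem{BGH} J.A.~Ball and M.D.~Guerra-Huam\'an, \emph{Test functions, Schur-Agler classes and transfer-function realizations: the matrix-valued setting}, arXiv:1109.3795.

\bibitem{BMV} J.A.~Ball, G.~Marx and V.~Vinnikov, \emph{Interpolation and transfer-function realization for the noncommutative Schur-Agler class}, arXiv:1602.00762.

\bibitem{BT} J.A.~Ball and T.T.~Trent, \emph{Unitary colligations, reproducing kernel Hilbert spaces, and Nevanlinna-Pick interpolation in several variables}, J. Funct. Anal. \textbf{157} (1998), 1--61.

\bibitem{BBLS} S.D.~Barreto, B.V.R.~Bhat, V.~Liebscher and M.~Skeide, \emph{Type I product systems of Hilbert modules}, J. Funct. Anal. \textbf{212} (2004), 121--181.

\bibitem{BBC} T.~Bhattacharyya, A.~Biswas and V.S.~Chandel, \emph{On the Nevanlinna problem: characterization of all Schur-Agler class solutions affiliated with a given kernel}, arXiv:1905.04301.

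\bibitem{CY} K.C.~Chung and T.H.~Yao, \emph{On lattices admitting unique Lagrange interpolations}, SIAM J. Numer. Anal. \textbf{14} (1977), 735--743.

\bibitem{DPRS} K.R.~Davidson, V.I.~Paulsen, M.~Raghupathi and D.~Singh, \emph{A constrained Nevanlinna-Pick interpolation problem}, arXiv:0711.2032.

\bibitem{Dix} J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{DMM} M.A.~Dritschel, S.~Marcantognini and S.~McCullough, \emph{Interpolation in semigroupoid algebras}, J. Reine Angew. Math. \textbf{606} (2007), 1--40.

\bibitem{DM} M.A.~Dritschel and S.~McCullough, \emph{Test functions, kernels, realizations and interpolation}, arXiv:math/0612608.

\bibitem{Fl} H.~Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{tH} S.~ter Horst, \emph{A pre-order and an equivalence relation on Schur class functions and their invariance under linear fractional transformations}, arXiv:1408.0523.

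\bibitem{JKM} M.~Jury, G.~Knese and S.~McCullough, \emph{Agler interpolation families of kernels}, arXiv:0905.0356.

\bibitem{Kn} G.~Knese, \emph{The Schur-Agler class in infinitely many variables}, arXiv:2502.04629.

\bibitem{MP} M.~Mittal and V.I.~Paulsen, \emph{Operator algebras of functions}, arXiv:0907.5184.

\bibitem{Par} S.~Parrott, \emph{Unitary dilations for commuting contractions}, Pacific J. Math. \textbf{34} (1970), 481--490.

\bibitem{Pau} V.I.~Paulsen, \emph{Operator algebras of idempotents}, J. Funct. Anal. \textbf{181} (2001), 209--226.

\bibitem{Pi} G.~Pisier, \emph{Introduction to Operator Space Theory}, Cambridge University Press, 2003.

\bibitem{RS} S.~Rastogi and C.K.~Sahu, \emph{The operator-valued Schur-Agler class in infinitely many variables}, arXiv:2610.18266.

\end{thebibliography}

\end{document}
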